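# Short proofs for Directed Disjoint Paths on tournaments and semicomplete digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes, Lopes, and Sau [ICALP 2025] proved that routing $k$ requests with vertex congestion $c>k/2$ is FPT on semicomplete digraphs, parameterized by $k$. The core of their proof is a long argument that finds an irrelevant vertex in a triple of order $2^{O(k\log k)}$. We replace it by three short lemmas, based on turning the middle set of the triple into a bidirected clique. The new argument needs a triple of order only $O(k^2)$, and it covers $h$-semicomplete digraphs with no extra work. We also give a gadget-free proof of their theorem that Directed Disjoint Paths is NP-complete on tournaments.

## 1 Introduction

An instance of **Directed Disjoint Paths with Congestion**, or $(k,c)$-DDP, consists of a digraph, $k$ requests $(s_i,t_i)$, and an integer $c\ge 1$. The task is to route each request along a path so that no vertex lies on more than $c$ of the paths. The case $c=1$ is **Directed Disjoint Paths**, or $k$-DDP. On general digraphs the problem is NP-complete for $c=1$ and $k=2$ [9], and more generally for every constant $c$ and $k\ge 3c-1$ [2].

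More can be done on tournaments and semicomplete digraphs. There, Bang-Jensen and Thomassen [1] solved $2$-DDP in polynomial time, and Chudnovsky, Scott, and Seymour [4] did so for every fixed $k$. Fomin and Pilipczuk [7, 8] gave an FPT algorithm for the edge-disjoint version by a win/win approach. Either the digraph has small directed pathwidth, or it contains a large *triple*, an obstruction introduced by Fradkin and Seymour [10], and the triple contains a vertex that can be deleted. They also showed that this last step fails for vertex-disjoint paths.

Gomes, Lopes, and Sau [12] found a gap in the NP-hardness argument for tournaments in [1] and supplied a new reduction. They also showed that the win/win approach works for vertex congestion $c>k/2$, and that for $c\le k/2$ large triples need not contain an irrelevant vertex.

**Our contributions.** We give short proofs of the following two theorems of [12]. The second is our main subject.

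**Theorem 1.** *$k$-DDP is NP-complete on tournaments when $k$ is part of the input.*

**Theorem 2.** *On semicomplete digraphs, $(k,c)$-DDP with $c>k/2$ is FPT parameterized by $k$.*

The difficulty of Theorem 2 lies in finding the irrelevant vertex. We prove this step in a stronger form.

**Theorem 3.** *Let $f(k,h)=4k(12k+h+2)$. Given an instance of $(k,c)$-DDP with $c>k/2$ on an $n$-vertex $h$-semicomplete digraph, together with an $f(k,h)$-triple, an irrelevant vertex can be found in time $O(k^2n^2)$.*

In [12] the required order of the triple is $2^{O(k\log k)}$ for $h=0$, a polynomial bound is left open, and the case $h\geq 1$ is sketched. We use no lemma of [12]. To pass from Theorem 3 to Theorem 2 we use the same two general tools as that paper (Propositions 4 and 5), neither of which concerns path routing.

**Organization.** Section 2 explains the ideas and their sources, and Section 3 fixes notation. Section 4 proves Theorem 1, and Section 5 proves Theorems 2 and 3. Section 6 lists open questions.

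## 2 Overview of our techniques

The reduction in [12] for Theorem 1 starts from a restricted form of 3-SAT and uses a gadget for each variable. We use four layers of $k$ vertices each. Every path must meet every layer, so counting alone forces each path to have exactly four vertices.

For Theorem 3, let $(A,B,C)$ be the triple. The proof in [12] first shows that a minimum solution saturates few vertices of $B$. This step groups vertices by the set of paths through them, which causes the exponential bound, and shortcuts two paths simultaneously. The proof then treats $A$ and $C$. It ends with two rounds of rerouting, each with its own auxiliary digraph and its own shortcutting claim.

We begin instead by *adding all missing arcs inside $B$*. A minimum solution then trivially has at most two vertices of $B$ on each path. Call an arc an *ear* if its tail has many in-neighbors in $B$ and its head has many out-neighbors in $B$. One shortcut shows that a minimum solution touches few ears of any matching (Lemma 6). We apply this twice:

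- The arcs matching $C$ to $A$ are ears. Unused ones can replace the added arcs, so adding those arcs did not change the answer (Lemma 7).
- Arcs entering $B$ from vertices with few out-neighbors in $B$ are also ears. Unused ones provide detours around a suitable vertex of $B$ (Lemma 8).

Several ingredients come from earlier work. Shortcutting a minimum solution inside a triple is due to Fomin and Pilipczuk [8]. So is the idea of classifying outside vertices by their number of neighbors in $B$ and detouring through a second outside vertex. The notion of an $i$-free vertex, and the use of $c>k/2$ to put any two saturated vertices on a common path, come from [12]. Adding edges between well-connected vertices is a familiar device in treewidth algorithms [3]. Our contribution is to complete $B$ first, so that a single lemma does all the shortcutting.

## 3 Definitions and preliminaries

Digraphs have no loops or parallel arcs, but may have opposite arcs. A digraph is *$h$-semicomplete* if each vertex is non-adjacent to at most $h$ other vertices, and *semicomplete* if this holds with $h=0$. A *tournament* is a semicomplete digraph without opposite arcs. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$. A *matching* is a set of arcs no two of which share an endpoint.

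A *$t$-triple* $(A,B,C)$ consists of three disjoint sets of $t$ vertices such that all arcs from $A$ to $B$ and from $B$ to $C$ are present, and there is a matching of size $t$ from $C$ to $A$. A set $B$ is a *bidirected clique* if $(u,v)$ is an arc for all distinct $u,v\in B$. We write $D_B$ for the digraph obtained from $D$ by adding the arcs needed to make $B$ a bidirected clique.

**Solutions.** Let $K$ be a list of $k\geq 1$ requests $(s_i,t_i)$, whose *terminals* $s_i,t_i$ need not be distinct. A *solution* of $(D,K,c)$ is a list of paths $P_1,\dots,P_k$, with $P_i$ from $s_i$ to $t_i$, in which every vertex has load at most $c$. The *load* of a vertex is the number of these paths containing it, possibly as an end. A vertex is *used* if its load is positive and *saturated* if its load is $c$. A solution is *minimum* if it minimizes $\sum_i|V(P_i)|$.

Every walk contains a path with the same ends. Hence, to obtain a solution, it suffices to give $k$ walks such that each vertex lies on at most $c$ of them.

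For fixed $K$ and $c$, we write $D\equiv D'$ if $(D,K,c)$ and $(D',K,c)$ have the same answer. A non-terminal vertex $v$ is *irrelevant* if $D\equiv D-v$.

**Directed pathwidth.** A *path decomposition* of $D$ is a sequence of vertex sets $X_1,\dots,X_p$, called *bags*, with two properties. The bags containing any given vertex form a nonempty interval, and every arc $(u,v)$ has $u\in X_i$ and $v\in X_j$ for some $i\ge j$. Its *width* is $\max_i|X_i|-1$.

**Proposition 4** (Fomin and Pilipczuk [7, Theorem 1 and Lemma 2 of the arXiv version], building on [10]). *There are a computable function $g$ and an algorithm, FPT in $t$, that given a semicomplete digraph and an integer $t$ returns either a $t$-triple or a path decomposition of width at most $g(t)$.*

**Proposition 5** (Fomin and Pilipczuk [8, Lemma 2.14 and Theorem 2.16], via [5]). *Given a semicomplete digraph with a path decomposition of width $w$, a list of $r$ named vertices, and an $\mathrm{MSO}_1$ formula $\varphi$ that may refer to them, deciding whether $\varphi$ holds is FPT parameterized by $w+r+|\varphi|$.*

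Here $\mathrm{MSO}_1$ is the logic that quantifies over vertices and vertex sets. Proposition 5 is the theorem of Courcelle, Makowsky, and Rotics [5] for labeled structures, applied to a cliquewidth expression with $w+2$ labels obtained from the decomposition. Each named vertex costs one additional label.

## 4 Hardness on tournaments

We reduce from **Partition into Triangles** on tripartite graphs. The input is a graph $G$ whose vertex set is partitioned into independent sets $X,Y,Z$ of size $k$ each, and the question is whether $G$ has $k$ vertex-disjoint triangles. This problem is NP-complete by a standard reduction of Garey and Johnson [11]; see [6, Proposition 5.1] for the tripartite statement.

*Proof of Theorem 1.* Membership in NP is clear. Given $G$, create a request $(s_z,t_z)$ on two new vertices for each $z\in Z$. The tournament has four layers, in this order:
$$\{s_z: z\in Z\},\qquad X,\qquad Y,\qquad \{t_z:z\in Z\}.$$
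For $x\in X$, $y\in Y$, and $z\in Z$, add the *forward* arc $(s_z,x)$ if $zx\in E(G)$, the forward arc $(x,y)$ if $xy\in E(G)$, and the forward arc $(y,t_z)$ if $yz\in E(G)$. Orient every other pair in different layers from the later layer to the earlier one. Orient pairs inside a layer arbitrarily.

The sequence $s_z,x,y,t_z$ is a path exactly when $xyz$ is a triangle of $G$. So $k$ disjoint triangles give a solution.

Conversely, no arc advances by more than one layer, so every path of a solution meets all four layers. There are $k$ disjoint paths and each layer has $k$ vertices, so each path meets each layer exactly once. The paths therefore have the form $s_z,x,y,t_z$, and they give $k$ disjoint triangles. ∎

## 5 Algorithmic results

We first derive Theorem 2 from Theorem 3.

*Proof of Theorem 2.* Apply Proposition 4 with $t=f(k,0)$. If it returns a triple, delete the irrelevant vertex given by Theorem 3 and repeat. After at most $n$ rounds we have an equivalent semicomplete instance with a path decomposition of width at most $g(f(k,0))$.

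This instance is positive exactly when there are vertex sets $U_1,\dots,U_k$ such that each $U_i$ contains a path from $s_i$ to $t_i$ and no vertex lies in more than $c$ of the sets. Reachability inside a set is expressible in $\mathrm{MSO}_1$, and we may assume $c\le k$. So this condition is an $\mathrm{MSO}_1$ formula whose length is bounded in terms of $k$, and Proposition 5 applies with the terminals as named vertices. ∎

It remains to prove Theorem 3. From now on, $K$ and $c>k/2$ are fixed.

### 5.1 Ears of a bidirected clique

Let $B$ be a bidirected clique of a digraph $D$ with $|B|\ge 2k+2$. Define
$$B^+=\{v\in V(D):|N^-(v)\cap B|>2k\},\qquad B^-=\{v\in V(D):|N^+(v)\cap B|>2k\}.$$
Both sets contain $B$. An *ear* is an arc $(x,y)$ with $x\in B^+$ and $y\in B^-$. Given a solution, we say that an ear is *used* if at least one of its endpoints is used.

**Lemma 6.** *Every minimum solution $P_1,\dots,P_k$ of $(D,K,c)$ has the following properties.*

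1. *Each path has at most two vertices in $B$. Hence every vertex of $B^-$ has an unused out-neighbor in $B$, and every vertex of $B^+$ has an unused in-neighbor in $B$.*
2. *Every matching of ears contains at most $6k$ used ears.*

*Proof.* (1) If a path had three vertices in $B$, the arc from the first to the last of them would shorten it. So at most $2k$ vertices of $B$ are used.

(2) Call a vertex *$i$-free* if it lies on $P_i$ or is not saturated. Replacing $P_i$ by any path from $s_i$ to $t_i$ made of $i$-free vertices gives another solution.

Assign each used ear of the matching to a path $P_i$ that meets it and for which both of its endpoints are $i$-free. Such a path exists. If both endpoints are saturated, then some path contains both, because $2c>k$. Otherwise, take any path through an endpoint of largest load; the other endpoint is not saturated.

Suppose that seven ears are assigned to $P_i$. Let $p$ and $q$ be the first and last vertices of $P_i$ lying on these ears, say on $(x,y)$ and $(x',y')$ respectively. The ears are disjoint, so the subpath of $P_i$ from $p$ to $q$ has at least seven vertices. By (1), $B$ contains an unused out-neighbor $\beta$ of $y$ and an unused in-neighbor $\beta'$ of $x'$. Then
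$$x\to y\to\beta\to\beta'\to x'\to y'$$
is a walk of $i$-free vertices, where $\beta'$ is omitted if it equals $\beta$. It contains a walk from $p$ to $q$ with at most six vertices. Substituting this walk for the subpath contradicts minimality. Hence each of the $k$ paths is assigned at most six ears. ∎

### 5.2 Completing the middle set of a triple

**Lemma 7.** *If $(A,B,C)$ is a $t$-triple of $D$ with $t\ge 7k$, then $D\equiv D_B$.*

*Proof.* A solution in $D$ is a solution in $D_B$. Conversely, take a minimum solution in $D_B$. The $t$ arcs of the matching from $C$ to $A$ are ears of $B$ in $D_B$, so by Lemma 6(2) at least $k$ of them are unused. Reserve a different unused ear $(x_i,y_i)$ for each path $P_i$.

By Lemma 6(1), $P_i$ contains at most one arc $(b,b')$ inside $B$. If it contains one, replace that arc by $b\to x_i\to y_i\to b'$. The resulting paths form a solution in $D$. ∎

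### 5.3 Finding the irrelevant vertex

**Lemma 8.** *Let $D$ be an $n$-vertex $h$-semicomplete digraph, given with a bidirected clique $B$ of size $f(k,h)$. Then $B$ contains an irrelevant vertex, which can be found in time $O(k^2n^2)$.*

*Proof.* A vertex outside $B^-$ is not in $B$, so it has at least $|B|-h-2k>2k$ in-neighbors in $B$ and lies in $B^+$. Thus every arc from $V(D)\setminus B^-$ to $B$ is an ear.

Call a vertex $u$ *out-poor* if $u\notin B^-$ and there is no matching of size $6k+1$ from $N^+(u)\setminus B^-$ to $B$. Call a vertex *in-poor* if it is out-poor in the digraph with all arcs reversed. Reversing all arcs and requests exchanges $B^+$ with $B^-$ and preserves minimum solutions, so the two notions are symmetric.

**Choosing the vertex.** Let $S$ be the set of vertices of $B$ that have an out-poor in-neighbor. Let $W$ be an inclusion-minimal set of out-poor vertices such that every vertex of $S$ has an in-neighbor in $W$. By minimality, each vertex of $W$ has an out-neighbor in $S$ that it shares with no other vertex of $W$. So there is a matching from $W$ to $B$ covering $W$.

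Since the vertices of $W$ are out-poor, it follows that none of them has more than $6k$ out-neighbors in $W$. Counting the arcs inside $W$ gives
$$\tfrac12|W|(|W|-1-h)\le 6k|W|,$$
so $|W|\le 12k+h+1$. Each vertex of $W$ has at most $2k$ out-neighbors in $B$, and therefore $|S|\le 2k(12k+h+1)$.

By symmetry, the same bound holds for the number of vertices of $B$ with an in-poor out-neighbor. There are at most $2k$ terminals, and $|B|>4k(12k+h+1)+2k$. Hence some non-terminal $b\in B$ has no out-poor in-neighbor and no in-poor out-neighbor.

To find $b$, we test each vertex for being out-poor or in-poor. Each test takes at most $6k+1$ augmenting-path searches in a bipartite graph with at most $2kn$ edges. The total time is $O(k^2n^2)$.

**Avoiding the vertex.** Suppose that $(D,K,c)$ has a solution, and take a minimum one. Consider a path containing $b$, say as $u\to b\to v$. The vertex $u$ is not out-poor, so there are two cases.

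- If $u\in B^-$, then $u$ has an unused out-neighbor $\beta\in B$, by Lemma 6(1).
- Otherwise, there is a matching of $6k+1$ ears from $N^+(u)$ to $B$. By Lemma 6(2), one of these ears $(x,\beta)$ is unused, and $u\to x\to\beta$ is a walk.

In both cases $u$ reaches an unused vertex $\beta\in B$ through unused vertices. Symmetrically, some unused vertex $\beta'\in B$ reaches $v$ through unused vertices. As $B$ is a bidirected clique, we obtain a walk from $u$ to $v$ whose internal vertices are all unused. This walk avoids $b$, because $b$ is used.

Substitute such a walk for $u\to b\to v$ in every path through $b$ simultaneously. No used vertex is added to a new walk. An unused vertex can appear only on the modified walks, and there are at most $c$ of those. So $(D-b,K,c)$ has a solution. The converse is immediate, and $b$ is irrelevant. ∎

*Proof of Theorem 3.* Let $(A,B,C)$ be the given triple of $D$. The digraph $D_B$ is $h$-semicomplete, so Lemma 8 finds a vertex $b\in B$ that is irrelevant in $D_B$. Discarding $b$ and the endpoints of one matching arc leaves a triple of $D-b$ with middle set $B\setminus\{b\}$ and order $f(k,h)-1\ge 7k$. Applying Lemma 7 to both triples gives
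$$D\;\equiv\;D_B\;\equiv\;D_B-b\;=\;(D-b)_{B\setminus\{b\}}\;\equiv\;D-b.$$
Thus $b$ is irrelevant in $D$. ∎

## 6 Future research

The hypothesis $c>k/2$ enters our proof only when ears are assigned to paths in Lemma 6. The examples in [8, 12] show that Theorem 3 fails without it, so an FPT algorithm for $k$-DDP on tournaments would need another idea. We also leave open the question from [12] of whether $(k,c)$-DDP with $c>k/2$ is NP-hard on semicomplete digraphs.

Since triples of order $O(k^2)$ suffice, the superpolynomial dependence on $k$ in Theorem 2 now comes only from Propositions 4 and 5. It would be interesting to know whether a running time of $2^{k^{O(1)}}n^{O(1)}$ is possible.
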